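# The price of symmetry in algebraic circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawar and Wilsenach conjectured that the determinant has polynomial-size square-symmetric circuits in every characteristic. We disprove this: in every fixed positive characteristic the optimal size is $2^{\Theta(n)}$. In characteristic zero we give a polynomial family in VP, invariant under all row and column permutations, that needs exponential-size symmetric circuits. In contrast, a single division makes symmetric circuits as strong as general ones. Finally, we answer a question of Dawar, Pago and Seppelt: bounded counting width does not imply polynomial orbit size.

## 1. Introduction

Let $X=(x_{ij})$ be an $n\times n$ matrix of variables over a field $\mathbb F$. Circuits have $+$ and $\times$ gates of unbounded fan-in and one output, and compute formal polynomials. Size counts gates and wires.

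If a group $G$ permutes the variables, a circuit is *$G$-symmetric* when every element of $G$ extends to an automorphism of the circuit. Its *orbit size* is the size of the largest orbit of a gate under these automorphisms, and is at most its size.

*Square-symmetric* refers to $\mathrm{Sym}_n$ acting by $x_{ij}\mapsto x_{\pi i,\pi j}$. *Matrix-symmetric* refers to $\mathrm{Sym}_n\times\mathrm{Sym}_n$ permuting rows and columns independently. Both imply symmetry under $\mathrm{Alt}_n\le \mathrm{Sym}_n$.

### Previous results

- Dawar and Wilsenach [DW25] gave polynomial-size square-symmetric circuits for the determinant in characteristic 0, and wrote of this bound: "we conjecture it holds for all characteristics". For the permanent they excluded size $2^{o(n)}$ for square-symmetric circuits in characteristic 0, and for matrix-symmetric circuits in characteristic other than 2.
- They proved an exponential lower bound for the determinant under $\mathrm{Alt}_n\times\mathrm{Alt}_n$, in characteristic 0 [DW22]. Their two hard instances differ by a column swap, so no matrix-symmetric polynomial separates them.
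- For polynomials invariant under all permutations of their variables, symmetry has only polynomial cost over $\mathbb C$ [BJ19, DW25]. The same statement for matrix-symmetric polynomials would imply VP ≠ VNP. Dwivedi, Pago and Seppelt [DwPS26] prove a conditional version for homomorphism polynomials. I know of no earlier square- or matrix-symmetric family in VP shown to be hard for the corresponding circuits.
- Dawar, Pago and Seppelt [DPS26] characterised polynomial orbit size over $\mathbb Q$. It implies *bounded counting width*, meaning that the polynomial is constant on the equivalence classes of the Weisfeiler–Leman algorithm of some fixed dimension. They asked whether the converse holds and proved it in special cases.

### New results

**Theorem 1.** Let $\operatorname{char}\mathbb F=p>0$, let $n\ge10$, and let $q$ be a power of $p$ with $1<q\le n/2$. Every $\mathrm{Alt}_n$-symmetric circuit for $\det_n$ or $\operatorname{perm}_n$ has orbit size at least $\frac12\binom nq$. For fixed $p$, the smallest square-symmetric circuits for both polynomials have size $2^{\Theta(n)}$.

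This refutes the conjecture over every field of positive characteristic. For $n=2p^j$ the bound is $\Omega(2^n/\sqrt n)$, so Ryser's formula for the permanent is then optimal among symmetric circuits up to a polynomial factor.

**Theorem 2.** Let $\operatorname{char}\mathbb F=0$. There is an explicit matrix-symmetric family $(f_n)_{n\text{ even}}$ in VP such that every $\mathrm{Alt}_n$-symmetric circuit for $f_n$ has orbit size $2^{\Omega(n)}$. Its square $f_n^2$ has polynomial-size matrix-symmetric circuits.

Write $\operatorname{disc}(y)=\prod_{i<j}(y_i-y_j)^2$. In the square-symmetric setting let $\delta=\operatorname{disc}(x_{11},\dots,x_{nn})$. In the matrix-symmetric setting let $\delta=\operatorname{disc}(\text{row sums})\cdot\operatorname{disc}(\text{column sums})$.

**Theorem 3.** Let $|\mathbb F|>n$. Let $f$ be a square-symmetric (respectively matrix-symmetric) polynomial of degree at most $D$, computed by an arbitrary circuit of size $s$. Then $\delta^Df$ and $\delta^D$ have square-symmetric (respectively matrix-symmetric) circuits of size $\operatorname{poly}(n,s,D)$.

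**Theorem 4.** Over $\mathbb Q$ there is an explicit matrix-symmetric family $(g_n)$ of degree $O(n^2)$ with no matrix-symmetric circuits of polynomial orbit size, although $g_n$ takes equal values on any two edge-weighted bipartite graphs that colour refinement does not distinguish. So bounded counting width does not imply polynomial orbit size.

### The idea

A related setting is the matrix query language for-MATLANG of Geerts, Muñoz, Riveros and Vrgoč [GMRV21]. Their key observation is that looping over the canonical basis vectors supplies an *order*, and that this order lets a matrix language simulate arithmetic circuits. Loops that only accumulate sums or pointwise products are blind to the order, and can be evaluated over any commutative semiring.

A symmetric circuit resembles such an order-blind program. It cannot access the canonical basis in order, but it can build another ordered basis from its input: the columns of a Vandermonde matrix. This gives Theorem 3. That basis degenerates where $\delta=0$, and all three lower bounds are proved there. For Theorems 1 and 4 we evaluate the circuit over a larger ring, to see its behaviour infinitesimally near such a point.

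## 2. Terms and supports

The *term* of an input gate is its label. The term of an internal gate is its operation together with the multiset of its children's terms. We write $u(Y)$ for the value of a term $u$ at a matrix $Y$.

Permutations act on terms by renaming variables. If a circuit automorphism $\alpha$ extends $\pi$, then by induction the term of $\alpha(g)$ is $\pi$ applied to the term of $g$. So in an $\mathrm{Alt}_n$-symmetric circuit:

- the output term is fixed by $\mathrm{Alt}_n$;
- the stabiliser of each subterm has index at most the orbit size;
- a permutation that fixes a term permutes its children, preserving multiplicities.

We use the following consequence of [DM96, Theorem 5.2A].

**Fact A.** Let $n\ge10$ and $1\le k\le n/2$, and let $H\le\mathrm{Alt}_n$ have index less than $\frac12\binom nk$. Then there is $\Delta\subseteq[n]$ with $|\Delta|<k$ such that $H$ maps $\Delta$ to itself and contains every even permutation fixing $\Delta$ pointwise.

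The other cases of the cited theorem have $n\le9$ or index $\frac12\binom n{n/2}$, so our hypotheses exclude them.

## 3. Positive characteristic: proof of Theorem 1

We show that a small symmetric circuit cannot tell a directed $q$-cycle from $q$ disjoint edges. The tool is the classical fixed-point principle: if a $p$-group permutes the summands of a sum in characteristic $p$ and preserves their values, then only the fixed summands contribute.

### Two matrices and two permutations

Choose $2q$ distinct indices $a_i,b_i\in[n]$, for $i\in\mathbb Z_q$. Over the ring $\mathbb F[\varepsilon_i:i\in\mathbb Z_q]/(\varepsilon_i^2:i\in\mathbb Z_q)$ put
$$C=I+\sum_i\varepsilon_iE_{a_i,a_{i+1}},\qquad M=I+\sum_i\varepsilon_iE_{a_i,b_i},$$
where the $E_{a,b}$ are matrix units. For a ring element $r$ and $S\subseteq\mathbb Z_q$, let $r_S$ be the coefficient of $\prod_{i\in S}\varepsilon_i$ in $r$.

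Let $\sigma$ send $a_i\mapsto a_{i+1}$ and $b_i\mapsto b_{i+1}$, and fix all other indices. Let $\tau$ be the product of disjoint 3-cycles
$$\tau=\prod_{i\in p\mathbb Z_q}(a_{i+1}\ \,b_i\ \,b_{i+1}).$$
Both permutations are even, and $\tau$ commutes with $\sigma^p$. For $i\in p\mathbb Z_q$, the permutation $\tau$ sends the pair $(a_i,a_{i+1})$ to $(a_i,b_i)$.

For a polynomial $f$, the values $f(C)_S$ and $f(M)_S$ are the coefficients of $\prod_{i\in S}x_{a_i,a_{i+1}}$ and $\prod_{i\in S}x_{a_i,b_i}$ in $f(I+X)$. Hence
$$(\sigma f)(Y)_{S+1}=f(Y)_S\qquad\text{for }Y\in\{C,M\},\tag{1}$$
$$(\tau f)(M)_S=f(C)_S\qquad\text{for }S\subseteq p\mathbb Z_q.\tag{2}$$
Also $f(Y)_\emptyset=f(I)$, which is unchanged when a permutation is applied to $f$.

### Balanced polynomials

Call $f$ *balanced* if $\sigma f=f$ and $f(C)_{\mathbb Z_q}=f(M)_{\mathbb Z_q}$. The determinant and permanent are not balanced: both equal $1\pm\prod_i\varepsilon_i$ at $C$, and $1$ at $M$.

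Sums of balanced polynomials are balanced. So are products. Indeed, for $\sigma$-invariant $f,g$ and $Y\in\{C,M\}$,
$$(fg)(Y)_{\mathbb Z_q}=\sum_{S}f(Y)_S\,g(Y)_{\mathbb Z_q\setminus S}=f(I)\,g(Y)_{\mathbb Z_q}+f(Y)_{\mathbb Z_q}\,g(I).$$
The second equality is the fixed-point principle. By (1), translating $S$ preserves the summand, and the only translation-invariant sets are $\emptyset$ and $\mathbb Z_q$.

### The induction

Take an $\mathrm{Alt}_n$-symmetric circuit of orbit size less than $\frac12\binom nq$.

*Every subterm fixed by $\sigma$ is fixed by $\tau$.* To see this, apply Fact A to its stabiliser with $k=q$. The set $\Delta$ is $\sigma$-invariant and has fewer than $q$ elements, so it contains no $a_i$ or $b_i$. Thus $\tau$ fixes $\Delta$ pointwise and lies in the stabiliser.

**Claim.** Every $\sigma$-fixed subterm $t$ computes a balanced polynomial.

*Proof.* A leaf has degree at most $1<q$, so both coefficients vanish.

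Otherwise $\langle\sigma,\tau\rangle$ fixes $t$ and permutes its children, with constant multiplicity on each orbit. By closure under sums and products, it suffices to show that $\sum_{u\in O}u$ and $\prod_{u\in O}u$ are balanced for each such orbit $O$.

If $O$ contains a $\sigma$-fixed term, that term is also $\tau$-fixed. Then $O$ is a singleton and the induction hypothesis applies.

So assume that the $\sigma$-orbit of every $u\in O$ has length $d(u)>1$. Then $d(u)$ is the least $d\in\{p,p^2,\dots,q\}$ with $\sigma^du=u$. Since $\tau$ commutes with each such $\sigma^d$, we have $d(\tau u)=d(u)$.

For the sum, both coefficients vanish by (1) and the fixed-point principle.

For the product and $Y\in\{C,M\}$,
$$\Big(\prod_{u\in O}u(Y)\Big)_{\mathbb Z_q}=\sum_{h:\mathbb Z_q\to O}\ \prod_{u\in O}u(Y)_{h^{-1}(u)}.$$
Let the generator of $\mathbb Z_q$ send $h$ to the map $i\mapsto\sigma h(i-1)$. By (1) this preserves the summand. The fixed maps are exactly $h(i)=\sigma^iu$, one for each $u\in O$. For such a map, the preimage of $\sigma^ju$ is $j+d(u)\mathbb Z_q$, and all other preimages are empty. Let $\kappa$ be the common value of $u(I)$ on $O$. Using (1) again,
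$$\Big(\prod_{u\in O}u(Y)\Big)_{\mathbb Z_q}=\sum_{u\in O}\kappa^{|O|-d(u)}\big(u(Y)_{d(u)\mathbb Z_q}\big)^{d(u)}.$$
Since $d(u)\mathbb Z_q\subseteq p\mathbb Z_q$, equation (2) shows that the summand for $u$ at $Y=C$ equals the summand for $\tau u$ at $Y=M$. As $\tau$ permutes $O$, the two sums agree. ∎

The output term is $\sigma$-fixed, so it computes neither the determinant nor the permanent. This proves the bound $\frac12\binom nq$. For fixed $p$ and large $n$, the largest admissible $q$ exceeds $n/2p$, and $\binom nq\ge2^q$.

### The upper bound

Ryser's formula is a symmetric circuit of size $O(n^22^n)$ for the permanent. For the determinant, let $X_S$ denote the principal submatrix on $S$ and use Muir's identity:
$$\sum_{T\subseteq S}(-1)^{|T|}\det X_T\,\operatorname{perm}X_{S\setminus T}=0\qquad(S\ne\emptyset).$$
It holds because the monomial of a permutation of $S$ with $c$ cycles has coefficient $(1-1)^c$. Compute all $\operatorname{perm}X_S$ by Ryser's formula, then solve for $\det X_S$ in order of increasing $|S|$. This is a square-symmetric circuit of size $O(n^23^n)$. ∎

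## 4. Characteristic zero: proof of Theorem 2

A Pfaffian can detect a Cai–Fürer–Immerman twist [CFI92], as the determinant does in [DW22]. The obstacle is that odd permutations change its sign. We therefore take a Pfaffian indexed by *pairs*, on which $\mathrm{Sym}_n$ acts by even permutations, and design gadgets in which all unwanted pairs can be matched off.

### The polynomial

Let $n$ be even. Given $n\times n$ matrices $L,B,N,T,H,S$, define an $n^2\times n^2$ matrix by
$$W_{(i,j),(k,l)}=[i=l][j=k]\,L_{ij}+[i=k]\,B_{ij}N_{jl}+\sum_{a,a'}T_{ai}H_{aj}\,S_{aa'}\,T_{a'k}H_{a'l}.\tag{3}$$
Put $\Phi(L,B,N,T,H,S)=\operatorname{Pf}(W-W^\top)$, with pairs in lexicographic order.

Recall that $\operatorname{Pf}(UAU^\top)=\det U\cdot\operatorname{Pf}A$. Conjugating all six matrices by a permutation matrix $\Pi$ conjugates $W$ by $\Pi\otimes\Pi$, whose determinant is $(\det\Pi)^{2n}=1$. So $\Phi$ is invariant under simultaneous conjugation.

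Fix an injection $\operatorname{code}:\{-2,\dots,2\}^7\to\mathbb Q$. By interpolation, fix univariate polynomials $\phi_0,\dots,\phi_6$ with $\phi_r(\operatorname{code}(c_0,\dots,c_6))=c_r$. Let $X^{(r)}=(\phi_r(x_{ij}))_{ij}$ and define
$$f_n(X)=\Phi\big(X^{(1)}X^{(0)\top},\dots,X^{(6)}X^{(0)\top}\big).$$
Column permutations of $X$ leave the six arguments unchanged, and row permutations conjugate them. So $f_n$ is matrix-symmetric. If $X$ is the entrywise code of $(I,L,B,N,T,H,S)$, then $f_n(X)=\Phi(L,B,N,T,H,S)$.

The entries of $W$ have constant degree and polynomial-size circuits, and the Pfaffian is in VP [MSV04]. Hence $(f_n)\in\mathrm{VP}$.

Moreover $f_n^2=\det(W-W^\top)$, and $\mathrm{Sym}_n\times\mathrm{Sym}_n$ permutes the rows and columns of $W$ simultaneously. Feeding the defining expressions for $W-W^\top$ into the square-symmetric determinant circuit of [DW25] gives a polynomial-size matrix-symmetric circuit for $f_n^2$.

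### The hard instances

We use a standard consequence of the expansion of random cubic graphs [Bol88].

**Fact B.** There is $0<c<1$ such that, for every large even $m$, some connected cubic graph $G$ on $[m]$ has the following property: deleting fewer than $cm$ vertices always leaves a component with more than $m/2$ vertices.

Take the largest even $m$ with $14m\le n$, and such a graph $G$. Partition $[n]$ into *classes*. Each vertex $v$ of $G$ has a *gadget* made of three classes:

- $Q_v$, a copy of $\mathbb Z_4$;
- $R_v$, a copy of $\mathbb Z_4\times\{\pm1\}$, where $(i,s)$ has *tail* $i\in Q_v$ and *head* $i+s\in Q_v$;
- a class of two points.

The remaining points form further classes of size two.

Call a pair in $[n]^2$ an *arc* if it is (tail, head) of a point of $R=\bigcup_vR_v$. This identifies the arcs with $R$. Define a fixed-point-free involution $*$ on $[n]$ by $i\mapsto i+2$ on $Q_v$, by $(i,s)\mapsto(i+2,s)$ on $R_v$, and by the swap on each two-point class.

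Let $D_v$ be the dihedral group of maps $i\mapsto\pm i+j$ on $Q_v$. It acts on $R_v$ through tails and heads. Let an element swap the other two points of the gadget exactly when it is odd on $Q_v\cup R_v$, and let it fix everything outside the gadget. Then $\Gamma=\prod_vD_v$ is a subgroup of $\mathrm{Alt}_n$ and commutes with $*$.

Define five $\Gamma$-invariant 0/1 matrices.

- $L_{ij}=1$ when the class of $i$ strictly precedes that of $j$ in a fixed ordering of the classes.
- $N_{ij}=1$ when $j=i^*$.
- $T_{ai}=1$ when $a\in R$ has tail $i$, and $H_{aj}=1$ when $a\in R$ has head $j$.
- $B_{ii}=1$ for $i\notin R$. For $a,a'\in R$, we set $B_{aa'}=1$ when the tail of $a'$ is the tail or head of $a$. All other entries are 0.

Thus $B$ is supported on non-arcs $(i,j)$ lying within one class, and $B_{ij}+B_{ij^*}=1$ for every such pair.

Let $\mathbf 1_v$ be the indicator vector of $R_v$. Assign the three functions $(-1)^i$, $s$ and $(-1)^is$ on $R_v$ bijectively to the three edges $e$ at $v$, and call them $\chi_{v,e}$. Let $K_v$ be the permutation matrix of $(i,s)\mapsto(i+s,s)$ on $R_v$. Extend all of these by zero. For $b\in\mathbb F_2^{E(G)}$ put
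$$S^b=\sum_vK_v+\sum_{v\text{ odd}}\mathbf 1_v\mathbf 1_{v+1}^\top+\sum_{e=uv,\ u<v}(-1)^{b_e}\chi_{u,e}\chi_{v,e}^\top.$$
Its entries lie in $\{-2,\dots,2\}$. Let $X_b$ be the entrywise code of $(I,L,B,N,T,H,S^b)$. We identify an edge with its indicator vector in $\mathbb F_2^{E(G)}$.

Permutations act on matrices by $(\gamma Y)_{\gamma i,\gamma j}=Y_{ij}$, so that $(\gamma u)(\gamma Y)=u(Y)$ for every term $u$. The group $D_v$ preserves $K_v$ and $\mathbf 1_v$. The rotation $i\mapsto i+1$ negates exactly the first and third of the three functions. The reflection $i\mapsto-i$ negates exactly the second and third. Consequently:
$$\text{if edges }e,e'\text{ contain }v,\text{ then }\gamma X_e=X_{e'}\text{ for some }\gamma\in D_v.\tag{4}$$

**Lemma 5.** $f_n(X_b)=(-1)^{\sum_eb_e}f_n(X_0)$, and $f_n(X_0)\ne0$.

*Proof.* The first summand of (3) matches $(i,j)$ with $(j,i)$ when $i$ and $j$ lie in different classes. The second matches each remaining non-arc $(i,j)$ with $(i,j^*)$. Each matched couple receives a 1 in exactly one direction. The third summand is $S^b$, placed on the arcs.

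So $W-W^\top$ splits into two blocks. The block on non-arcs has Pfaffian $\pm1$ and does not depend on $b$. The other block is the skew form $S^b-(S^b)^\top$ on $\mathbb F^R$.

Split $\mathbb F^R$ orthogonally into the vectors that are even and odd under $*$. On $R_v$ we have $K_v^2=*$. Hence $K_v-K_v^\top=K_v-K_v^3$ vanishes on even vectors and equals $2K_v$ on odd vectors. The vectors $\mathbf 1_v$ and $\chi_{v,e}$ form an orthogonal basis of the even part, each of squared norm 8.

Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. In a basis independent of $b$, the form is therefore the direct sum of:

- a nonsingular block on the odd part, independent of $b$;
- a block $64J$ for each odd $v$;
- a block $(-1)^{b_e}64J$ for each edge $e$.

Taking Pfaffians proves the lemma. ∎

### Small circuits miss the twist

Let $k=\lfloor cm\rfloor$, and take an $\mathrm{Alt}_n$-symmetric circuit of orbit size less than $\frac12\binom nk$. For a subterm $u$, let $P(u)$ be the set of vertices $v$ such that $D_v$ does not fix $u$.

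The gadget of each $v\in P(u)$ meets the set $\Delta$ of Fact A, so $|P(u)|<k$. Let $Z(u)$ be the component of $G-P(u)$ with more than $m/2$ vertices. Each $D_v$ is normal in $\Gamma$, so $P$ and $Z$ are constant on $\Gamma$-orbits of terms.

**Claim.** If the edge $e$ has an endpoint in $Z(u)$, then $u(X_e)=u(X_0)$.

*Proof.* This is trivial for constants. If $X_e$ and $X_0$ differ at $(i,j)$, then $i\in R_v$ and $j\in R_{v'}$ with $e=vv'$. Both $v$ and $v'$ then lie in $P(x_{ij})$. This settles the variables.

For an internal term $u$, the group $\Gamma'=\prod_{v\notin P(u)}D_v$ permutes the children of $u$. Let $O$ be one of its orbits. All $w\in O$ have the same $Z(w)$, and this set meets $Z(u)$ because both have more than $m/2$ vertices. Choose a vertex $z$ in the intersection and an edge $e'$ at $z$.

Apply (4) along a path in $Z(u)$ from an endpoint of $e$ to $z$. This gives $\gamma\in\Gamma'$ with $\gamma X_e=X_{e'}$. By induction, every $w\in O$ satisfies
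$$w(X_e)=(\gamma w)(X_{e'})=(\gamma w)(X_0).$$
Since $\gamma$ permutes $O$, and $O$ was arbitrary, the children of $u$ have the same multiset of values at $X_e$ as at $X_0$. ∎

The output term has $P=\emptyset$, so it takes the same value at $X_0$ and at every $X_e$. By Lemma 5 it does not compute $f_n$. Since $\frac12\binom nk=2^{\Omega(n)}$, Theorem 2 follows. ∎

## 5. An ordered basis from the input: proof of Theorem 3

Let $e_1,\dots,e_n$ be the elementary symmetric polynomials. The next lemma is due to Bläser and Jindal [BJ19]; see [BKR+25] for positive characteristic. We include a proof because we need extra variables $Z$.

**Lemma 6.** Let $|\mathbb F|\ge n$. Let $P(y,Z)$ be symmetric in $y_1,\dots,y_n$, with degree at most $d$ and circuit size $s$. The unique $Q$ with $P=Q(e_1(y),\dots,e_n(y),Z)$ has degree at most $d$ and circuit size $\operatorname{poly}(n,s,d)$.

*Proof.* Existence, uniqueness and the degree bound are the fundamental theorem on symmetric polynomials. Choose distinct $\alpha_1,\dots,\alpha_n\in\mathbb F$ and put
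$$\psi_z(t)=t^n+\sum_{k=1}^n(-1)^k\big(e_k(\alpha)+z_k\big)t^{n-k}.$$
By Hensel's lemma, $\psi_z$ has roots $r_i\in\mathbb F[[z]]$ with $r_i(0)=\alpha_i$. Therefore $Q(e(\alpha)+z,Z)=P(r_1,\dots,r_n,Z)$.

Start at $t=\alpha_i$ and iterate $t\leftarrow t-\psi_z(t)/\psi_0'(\alpha_i)$. Each step multiplies the error $t-r_i$ by
$$1-\prod_{l\ne i}(t-r_l)\big/\psi_0'(\alpha_i),$$
which has constant term zero. So $d$ steps give $r_i$ correctly through degree $d$.

Substitute these approximations into $P$, keep the homogeneous components of degree at most $d$ in $z$, and shift $z$ by $-e(\alpha)$. The result is $Q$, and each operation has polynomial cost. ∎

Let $V(y)=(y_i^a)_{i\in[n],\,0\le a<n}$ be the Vandermonde matrix, so that $\det V(y)^2=\operatorname{disc}(y)$. In the square case put $y'=y$ and $\theta=\operatorname{disc}(y)$. In the matrix case let $y'$ be new variables and put $\theta=\operatorname{disc}(y)\operatorname{disc}(y')$. For a new matrix of variables $Z$, define
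$$P=\theta^D f\big(V(y)^{-\top}Z\,V(y')^{-1}\big).$$

**$P$ is an easy polynomial.** By the adjugate formula and Berkowitz's division-free determinant algorithm, the entries of $U=\theta\,V(y)^{-\top}ZV(y')^{-1}$ are polynomials of polynomial degree and circuit size. If $f_k$ are the homogeneous components of $f$, then $P=\sum_k\theta^{D-k}f_k(U)$. So $P$ has degree and circuit size $\operatorname{poly}(n,s,D)$.

**$P$ is symmetric in $y$ and in $y'$.** Permuting $y$ permutes the rows of the argument of $f$, and permuting $y'$ permutes its columns. In the square case the same permutation acts on both. Lemma 6, applied twice in the matrix case, gives a circuit of size $\operatorname{poly}(n,s,D)$ that computes $P$ from the $e_k(y)$, the $e_k(y')$ and $Z$.

**Substitution.** Let $y=y'$ be the diagonal of $X$ in the square case. Let $y$ and $y'$ be the row and column sums in the matrix case. Put $Z=V(y)^\top XV(y')$, that is,
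$$Z_{ab}=\sum_{i,j}y_i^a\,x_{ij}\,(y_j')^b.$$
Then $P$ becomes $\delta^Df(X)$.

The displayed expression computes each $Z_{ab}$ symmetrically, at a gate fixed by the whole group. The same holds for $e_k(y)$, by interpolating $\prod_i(t+y_i)$ at $n+1$ values of $t$, and likewise for $e_k(y')$. Any circuit placed on top of fixed gates keeps the whole circuit symmetric. This gives the circuit for $\delta^Df$, and taking $f=1$ gives the one for $\delta^D$. ∎

**Corollary 7.** Let $\mathbb F$ be infinite.

1. A square- or matrix-symmetric family of polynomial degree is in VP if and only if it is a quotient of two families with polynomial-size circuits of the same symmetry.
2. Eliminating one division from a square-symmetric circuit, or passing to a factor, can increase size from polynomial to exponential.
3. If $\operatorname{char}\mathbb F\ne2$, then VP ≠ VNP if and only if $\delta^n\operatorname{perm}_n$ has no polynomial-size matrix-symmetric circuits.

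*Proof.* Part 1 is Theorem 3 together with Strassen's division elimination for general circuits [Str73]. Part 2 follows by applying Theorem 3 to $\det_n$ in positive characteristic and to $f_n$ in characteristic 0. Part 3 follows from Theorem 3, division elimination and the VNP-completeness of the permanent [Val79]. ∎

## 6. Counting width is not enough: proof of Theorem 4

One discriminant factor is enough to make the counting width bounded. We show that it is not enough to make the orbits small.

For a bipartite multigraph $F$ with a row side and a column side, put
$$\hom_F(X)=\sum_{h:V(F)\to[n]}\ \prod_{ab\in E(F)}x_{h(a),h(b)}.$$

**Fact C** [DPS26, Theorem 1.1]. A family over $\mathbb Q$ has matrix-symmetric circuits of polynomial orbit size if and only if, for some constant $k$, each member is a linear combination of polynomials $\hom_F$ with $F$ of treewidth less than $k$.

For $n\ge128$, let $r\ge2$ be the largest integer with $4r^32^r\le n$. Thus $r=\Theta(\log n)$. The grid $[r]^4$ has $r^4$ points and $4r^3$ axis-parallel lines. Let $F_r$ be its point–line incidence graph, with the points on the row side. Define
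$$g_n=\operatorname{disc}(\text{row sums})\cdot\hom_{F_r}.$$
This is matrix-symmetric of degree $O(n^2)$.

### Counting width

Suppose colour refinement does not distinguish two matrices, viewed as edge-weighted bipartite graphs with marked sides. Then they have the same multiset of row sums. If a row sum is repeated, $g_n$ vanishes on both.

Otherwise the first round gives every row its own colour. The second round then records the entries of each column, indexed by these colours. The matrices therefore agree up to row and column permutations, and $g_n$ again takes equal values.

### A test matrix

Introduce a variable $y_e$ for each point $e$, and a variable $w_{e\ell}$ for each incidence $e\in\ell$. Build an $n\times n$ matrix $Y$ whose rows include the pairs $(e,s)$ with $s=\pm1$. Its columns include one special column and the pairs $(\ell,c)$ with $c\in\{\pm1\}^\ell$ and $\prod_{e\in\ell}c_e=1$. These fit by the choice of $r$.

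- For $e\in\ell$, the entry at $((e,s),(\ell,c))$ is $s\,c_e\,w_{e\ell}$.
- The special column has $\lambda_e+sy_e$ in row $(e,s)$, and $\lambda_i$ in each other row $i$. The $\lambda$'s are distinct rationals.
- All other entries are zero.

For $J\subseteq\ell$, the sum $\sum_c\prod_{e\in J}c_e$ is $2^{r-1}$ if $J\in\{\emptyset,\ell\}$, and 0 otherwise. In particular, the row sums of $Y$ are the entries of the special column. Their discriminant is $\prod_ey_e^2$ times a polynomial in $y$ with nonzero constant term. Put
$$\omega=\prod_{e\in\ell}w_{e\ell},\qquad\mu=\omega\prod_ey_e^2,$$
where the first product runs over all incidences.

Expand $\hom_F(Y)$, choosing a summand in every factor $\lambda_e+sy_e$. Group the resulting terms by *shape*: forget the signs $s$ and $c$ in the images of the vertices, and keep all other data. Terms of one shape have the same monomial, and the sum over their signs factors over the vertices of $F$. For a shape whose monomial is $\omega$ or $\mu$:

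- a row vertex lying over $e$ contributes 2 if an even number of its edges carry a variable, and 0 otherwise;
- a column vertex lying over $\ell$ contributes $2^{r-1}$ if its edges carry none or all of the variables $w_{e\ell}$ with $e\in\ell$, and 0 otherwise.

### The monomial $\mu$ occurs in $g_n(Y)$

Its coefficient is a nonzero multiple of the coefficient of $\omega$ in $\hom_{F_r}(Y)$. The graph $F_r$ has exactly $\deg\omega$ edges, so no $\lambda$ occurs in a shape with monomial $\omega$. Every such shape therefore contributes a nonnegative number. The shape sending each point and line to itself contributes a positive number, because each point lies on four lines.

### If $\mu$ occurs in $\hom_F(Y)$, then $F$ has treewidth at least $r/4$

Take a shape with monomial $\mu$ and nonzero contribution. Each $w_{e\ell}$ is carried by exactly one edge of $F$. For each line $\ell$, these edges share one column vertex $v_\ell$.

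Fix a point $e$ and consider the four edges carrying the variables $w_{e\ell}$. If their row ends were all distinct, each end would need an edge carrying $y_e$. Only two such edges exist. So some row vertex over $e$ is adjacent to $v_\ell$ and $v_{\ell'}$ for distinct lines $\ell,\ell'$ through $e$.

Different points give different row vertices and different pairs of lines. Hence $F$ has as a minor a simple graph with $4r^3$ vertices and $r^4$ edges. A simple graph of treewidth $k$ on $N$ vertices has at most $kN$ edges, so $F$ has treewidth at least $r/4$.

Thus every expression of $g_n$ as a linear combination of homomorphism polynomials uses a pattern of treewidth $\Omega(\log n)$. Fact C completes the proof. ∎
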